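\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

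\begin{document}

\title[Quantum groupoids, Hopf algebras and class numbers]
{A Class Number Obstruction to Replacing Quantum Groupoids by Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a product formula for the quantum dimensions in any modular category
obtained by purification from a finite dimensional Hopf algebra of graded type,
for instance from a pointed Hopf algebra or its double. We deduce that the
modular categories and the 3-manifold invariants of infinitely many
Haagerup--Izumi quantum groupoids do not come from such Hopf algebras.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{RT2} invariants of $3$-manifolds were derived from ribbon Hopf
algebras. One selects a class of modules closed under tensor products and
discards the negligible morphisms. The outcome of this {\em purification} has to
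be a modular category, see \cite{T}. Nikshych, Turaev and Vainerman \cite{NTV}
replaced Hopf algebras by quantum groupoids. In this way they obtained a modular
category from every subfactor of finite index and finite depth.

This paper addresses the question whether quantum groupoids are really needed
here, or whether all these modular categories are already given by Hopf algebras.
Irrationality of dimensions proves nothing, since the purification of a small
quantum group has irrational dimensions too. Nor can one inspect a list. Finite
dimensional pointed Hopf algebras are not classified, and their categories of
modules are usually wild.

By a Hopf algebra {\em of graded type} we mean a finite dimensional complex Hopf
algebra which degenerates to a graded Hopf algebra $\bigoplus_{m\geq0}K_m$ with
semisimple $K_0$. All semisimple and all pointed Hopf algebras are of graded
type, and the class is closed under duals, tensor products and Drinfeld doubles.
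In particular, it contains the small quantum groups and the doubles of the
bosonizations of all finite dimensional Nichols algebras over finite groups.
We call a complex number {\em circular} if it belongs to the multiplicative group
generated by the numbers $1-\zeta$, where $\zeta\neq1$ is a root of unity. This
group contains all non-zero rational numbers and all roots of unity.

The main result (Theorem~\ref{dimension formula}) is a general form of the Weyl
dimension formula. {\em Let a modular category be obtained by purification from
any class of modules over a Hopf algebra of graded type or over its double. Then
the square of the dimension of each of its simple objects is circular.}

Circular units of a real quadratic field are governed by its class number. This
leads to the following application (Theorem~\ref{HI}). {\em Let $N=15$, or let
$N>1$ be an odd cube. Then the double of a Haagerup--Izumi category for $\ZZ/N$
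cannot be obtained by purification from a Hopf algebra of graded type. Its
invariant of $3$-manifolds is not the Hennings invariant of such a Hopf algebra,
even up to rational factors depending on the manifold.} For $N=15$ and $N=27$
these are unitary modular categories coming from subfactors. The first of them
has index $(17+\sqrt{229})/2$, and the obstruction is that $\QQ(\sqrt{229})$ has
class number $3$. For quantum $sl_2$, on the contrary, the Hennings and
Reshetikhin--Turaev invariants of rational homology spheres differ only by the
order of the first homology group \cite{CKS}.

The question raised above is not settled completely. We do not know how to drop
the assumption of graded type. Also, the method is silent about the original
Haagerup subfactor, because $\QQ(\sqrt{13})$ has class number $1$.

Let us mention related work. Haagerup--Izumi categories were introduced in
\cite{Iz}, studied in \cite{EG}, and constructed for all odd $N$ in \cite{GSY}
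and \cite{Hu}. Hong, Rowell and Wang \cite{HRW} showed that the Haagerup double
is not one of the standard categories attached to simple Lie algebras. The papers
\cite{MS} and \cite{GSY} exhibit fusion and modular categories with no cyclotomic
form. This does not answer our question, since neither a Hopf algebra nor the
selected modules need be defined over a cyclotomic field.

The proof compares two computations of the trace of the cyclic rotation on the
invariants of $H^{\otimes p}$. These traces refine the indicators of Kashina,
Montgomery and Ng \cite{KMN}, whose behavior under filtrations was studied by
Shimizu \cite{Sh}. The first computation (Proposition~\ref{graded formula}) is
algebraic and rests on the congruence theorems of \cite{SZ} and \cite{NS2}. Its
prototype is the formula of Aguiar and Lauve \cite{AL} for the graded trace of
the antipode of a connected Hopf algebra. The second computation
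(Proposition~\ref{surgery formula}) uses surgery and needs no grading.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hopf algebras of graded type}

All Hopf algebras and modules in this paper are finite dimensional over $\CC$.
Our general references are \cite{Mo} for Hopf algebras and \cite{T} for
categories. By \cite{LR}, a Hopf algebra is semisimple if and only if it is
cosemisimple, and then $S^2=\id$. A {\em pivotal element} is a group-like $g$
with $S^2(h)=ghg^{-1}$. A ribbon element $\theta$ is normalized so that it acts
on modules as the twist. Thus $\Delta(\theta)=R_{21}R(\theta\otimes\theta)$, and
$g=u\theta$ is pivotal, where $u$ is the Drinfeld element.

\begin{definition}
By a {\em graded} Hopf algebra we mean $K=\bigoplus_{m\geq0}K_m$ with homogeneous
structure maps and semisimple $K_0$. A Hopf algebra $H$ {\em degenerates} to $K$
if the structure constants of $H$ in some sequence of bases converge to structure
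constants of $K$. We say that $H$ is {\em of graded type} if it degenerates to a
graded Hopf algebra.
\end{definition}

Degeneration is a transitive relation. It is compatible with duals and tensor
products, so these operations preserve graded type.

\begin{example}
\label{coradical}
Suppose that the coradical of $H$ is a Hopf subalgebra, as is the case for
pointed $H$. Then the coradical filtration is a Hopf filtration
(\cite{Mo}, 5.2.8). Rescaling a basis adapted to it, we see that $H$ degenerates
to the associated graded Hopf algebra. So $H$ is of graded type. Dually, $H$ is
of graded type if its Jacobson radical is a Hopf ideal.
\end{example}

Recall that the double $D(K)$ is factorizable and unimodular. Any quasitriangular
Hopf algebra $D$ has a ribbon extension $\widetilde D=D\oplus D\theta$, in which
$\theta^2=(uS(u))^{-1}$ (\cite{RT1}, 3.4).

\begin{lemma}
\label{doubles}
If $K$ is of graded type, then so are $D(K)$ and $\widetilde{D(K)}$.
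\end{lemma}
\begin{proof}
The structure constants of both algebras depend continuously on those of $K$, so
we may assume that $K$ is graded. Then the coalgebra
$D(K)=K^{*cop}\otimes K$ is non-negatively graded. Its part of degree zero is the
semisimple Hopf subalgebra $D_0=D(K_0)$, which is therefore its coradical. Next,
$\widetilde{D(K)}=D(K)\oplus D(K)g$ with group-like $g=u\theta$. Its coradical is
$D_0\oplus D_0g$. This is a Hopf subalgebra, because $g$ normalizes $D_0$ and
$g^2$ is a group-like element of $D(K)$. Example~\ref{coradical} applies in both
cases.
\end{proof}

\begin{definition}
\label{comes from}
Let $\T$ be a full subcategory of $\Rep(D(K))$ containing the unit and closed
under tensor products, duals, direct sums and direct summands. Suppose that $\T$
has a twist which makes it a ribbon category. The {\em purification} of $\T$ is
its quotient by the morphisms $f$ such that $\tr_q(ff')=0$ for all $f'$. A
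modular category {\em comes from} $K$ if it is equivalent to such a purification.
\end{definition}

The purification is semisimple. Its simple objects are the indecomposable modules
in $\T$ with non-zero quantum dimension \cite{BW}. If $K$ is quasitriangular,
then $\Rep(K)$ is a full braided subcategory of $\Rep(D(K))$. Hence the category
of a modular Hopf algebra $K$, in the sense of \cite{RT2} and (\cite{T}, XI.5),
comes from $K$. The definition also covers quasitriangular quotients of $D(K)$
and their Drinfeld twists.

\begin{proposition}
\label{ambient}
If $K$ is of graded type, then any $\T$ as above is a full ribbon subcategory of
$\Rep(H)$ for a factorizable ribbon Hopf algebra $H$ of graded type.
\end{proposition}
\begin{proof}
In a ribbon category the square of the twist is determined by the braiding and
the duality, so on $\T$ it is the action of $(uS(u))^{-1}$. Letting $\theta$ act
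as the twist, we embed $\T$ fully into $\Rep(H_1)$, where $H_1=\widetilde{D(K)}$.
If $\Lambda$ is a two-sided integral of $D(K)$, then $\Lambda(1+\theta)$ is a
two-sided integral of $H_1$. So $H_1$ is unimodular, and by \cite{D} its
distinguished group-like element is $uS(u)^{-1}=g^2$. By the criterion of
\cite{KR}, the double $H=D(H_1)$ is then ribbon with pivotal element $g$.
Consequently $\Rep(H_1)$ is a full ribbon subcategory of $\Rep(H)$. Finally, $H$
is of graded type by Lemma~\ref{doubles}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Indicators in modular categories}

This section lists the known results on semisimple categories that we need. Let
$\B$ be a modular category. For simple objects $X,Y$ we denote by $d_X$,
$\theta_X$ and $S_{XY}$ the dimension, the twist and the value of the Hopf link.
The unit object has index $0$. The numbers $d_X$ are real, and
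$\dim\B=\sum_Xd_X^2$. The letter $p$ denotes a positive integer, not necessarily
prime. For $p$ coprime to $n$, let $\sigma_p$ be the automorphism
$\zeta_n\mapsto\zeta_n^p$ of $\QQ(\zeta_n)$.

By \cite{NS2} and (\cite{DLN}, Theorem II), there are unitary matrices $s,t$,
proportional to $(S_{XY})$ and $\diag(\theta_X)$, which define a representation
of $SL_2(\ZZ/n)$ over $\QQ(\zeta_n)$ for some $n$. If $ab\equiv1\pmod n$, then
the image $G_a$ of $\diag(a,b)$ is a signed permutation matrix, and
\begin{equation}
\label{galois}
G_a=t^ast^bst^as^{-1},\qquad \sigma_a(s)=G_as=sG_a^{-1}.
\end{equation}
For the center of a spherical fusion category one may take $t=\diag(\theta_X)$,
and $n$ equal to its order. Looking at the entry $\sigma_a(s_{00})$, we see that
for every $a$ there is a simple object $M$ with
\begin{equation}
\label{conjugate of unit}
d_M^2=\dim\B/\sigma_a(\dim\B).
\end{equation}

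The {\em Frobenius--Schur indicator} $\nu_p(X)$ is the trace of the rotation
$c_{X,X^{\otimes(p-1)}}(\theta_X\otimes\id)$ on $\Hom(1,X^{\otimes p})$, where
$c$ is the braiding.

\begin{lemma}
\label{bantay}
For $p$ coprime to $n$ and any simple object $M$,
$$
\sum_X\nu_p(X)S_{XM}
=\frac{\dim\B}{d_M}\;\sigma_p^{-1}\Big(\frac{d_M^2}{\dim\B}\Big).
$$
\end{lemma}
\begin{proof}
By Bantay's formula, in the form given in (\cite{NS1}, Theorem 7.5),
$$
\nu_p(X)=(\dim\B)^{-1}\sum_{Y,Z}N_{YZ}^X\,d_Yd_Z(\theta_Y/\theta_Z)^p,
$$
where $N_{YZ}^X$ are the fusion coefficients. We have
$\sum_XN_{YZ}^XS_{XM}=S_{YM}S_{ZM}/d_M$ and $S_{Z^*M}=\overline{S_{ZM}}$. So the
left-hand side equals $d_M^{-1}\dim\B\,|(st^ps)_{0M}|^2$. If $ap\equiv1\pmod n$,
then $st^ps=t^{-a}\sigma_a(s)t^{-a}$ by (\ref{galois}), and the result follows.
\end{proof}

We also need rotations in the presence of a central object. Let $K$ be a Hopf
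algebra with a pivotal element $g$, let $V$ be a $K$-module, and let $Y$ be a
Yetter--Drinfeld module with coaction $y\mapsto y_{(-1)}\otimes y_{(0)}$. For a
linear map $\phi:Y\to V\otimes V^{\otimes(p-1)}$ write
$\phi(y)=\phi'(y)\otimes\phi''(y)$, with summation understood, and set
\begin{equation}
\label{rotation}
(E_Y\phi)(y)=\phi''(y_{(0)})\otimes g^{-1}S(y_{(-1)})\,\phi'(y_{(0)}).
\end{equation}
In words, one moves the first factor $V$ to the source by duality, passes it
across $Y$ by the half-braiding, and returns it to the target on the right,
identifying $V^{**}$ with $V$ by $g^{-1}$. Each of these steps is a composition
with $K$-linear maps. Hence $E_Y$ preserves $\Hom_{K'}(Y,V^{\otimes p})$ for every
Hopf subalgebra $K'\subset K$. It is natural in $Y$. For $Y=\CC$ we get the
operator
$$
E(v_1\otimes\dots\otimes v_p)=v_2\otimes\dots\otimes v_p\otimes g^{-1}v_1 ,
$$
which satisfies $E^p=\id$ on the invariants $(V^{\otimes p})^K$.

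\begin{lemma}
\label{equivariance}
Let $K_0$ be a semisimple Hopf algebra with $g=1$, let $\A$ be its modular
category of Yetter--Drinfeld modules, and let $e$ be a multiple of the order of
the twist of $\A$. Let $p,q>0$ be coprime, with $q$ divisible by $e$. Then there
are an additive endomorphism $\psi$ of the Grothendieck ring $\Gr(\A)$ and
$\tau\in\{\sigma_p,\sigma_p^{-1}\}$ such that
\begin{enumerate}
\item[(i)] $\Tr\big(E_Y^q\,|\,\Hom_{K_0}(Y,X^{\otimes p})\big)
=\dim\Hom_{K_0}(\psi Y,X)$ for all $Y\in\A$ and all $K_0$-modules $X$, the
right-hand side being extended additively;
\item[(ii)] $\omega\circ\psi=\tau\circ\omega$ for every ring homomorphism
$\omega:\Gr(\A)\to\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
The trace in (i) is the generalized indicator $\nu^Y_{p,q}(X)$ of \cite{NS2}. The
equivariance theorem of \cite{SZ} and \cite{NS2} says that a substitution
$(p,q)\mapsto(p,q)\gamma$, where $\gamma\in SL_2(\ZZ)$, has the same effect on it
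as the action on $Y$ of the matrix $\gamma$ with the signs of its off-diagonal
entries changed. Choose $\gamma$ with first row $(p,q)$ and with lower left entry
divisible by $e$. It is diagonal modulo $e$, so it acts as $\psi=G_p^{\pm1}$.
Since $\nu_{1,0}^Y(X)=\dim\Hom_{K_0}(Y,X)$, we get (i). Every $\omega$ has the
form $Y\mapsto s_{WY}/s_{W0}$, and here $s_{W0}$ is rational. So (ii) follows from
(\ref{galois}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rotation traces of the regular representation}

Let $H$ be a Hopf algebra with a pivotal element $g$. We regard $H$ as a left
module and denote by $r_h$ the right multiplication by $h$.

\begin{definition}
The {\em rotation trace} $w_p\in H^*$ is given by
$$
w_p(h)=\Tr\big(E\circ(r_h\otimes\id^{\otimes(p-1)})\;|\;(H^{\otimes p})^H\big).
$$
\end{definition}

We shall find the eigenvalues of $w_p$ as an element of the algebra $H^*$.

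Suppose first that $H=K$ is graded. Then $K_0$ is both a Hopf subalgebra and a
quotient of $K$, and $g$ is a central element of $K_0$. Let $\A$ be the category
of Yetter--Drinfeld modules over $K_0$. Taking characters of the underlying
$K_0$-modules gives a ring homomorphism $F:\Gr(\A)\to K_0^*$. Its image spans a
commutative semisimple subalgebra $C\subset K_0^*$.

The space $K$ is a Yetter--Drinfeld module over itself, with the left
multiplication and the coaction $h\mapsto h_{(1)}S(h_{(3)})\otimes h_{(2)}$. If
$K_0^+$ is the augmentation ideal of $K_0$, then $KK_0^+$ is a Yetter--Drinfeld
submodule. Thus
$$
A=K/KK_0^+=K\otimes_{K_0}\CC
$$
is a graded Yetter--Drinfeld module. Its part of degree zero is spanned by the
class of $1$, on which the coaction is trivial. The counit $A\to\CC$ is a morphism
of Yetter--Drinfeld modules with kernel $A_+=\bigoplus_{m>0}A_m$. For every
$K$-module $Y$ we have the standard isomorphism
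\begin{equation}
\label{tensor identity}
K\otimes_{K_0}Y\cong A\otimes Y,\qquad h\otimes y\mapsto h_{(1)}\otimes h_{(2)}y.
\end{equation}

Let $Y$ be any graded Yetter--Drinfeld module over $K$. Projecting the coaction to
$K_0$ makes each component $Y_j$ an object of $\A$. The polynomial
$Y(x)=\sum_j[Y_j]x^j$ is multiplicative in $Y$. For a character $\omega$ of $C$
write
$$
P_\omega(x)=\omega\big(F(A(x))\big)=\prod_\alpha(1-\alpha x),
$$
where $\alpha$ runs over a finite multiset of non-zero complex numbers.

\begin{proposition}
\label{graded formula}
All the numbers $\alpha$ are roots of unity. Let $k_\omega$ be the multiplicity
of $\alpha=1$, and let $\eta_\omega=\prod_{\alpha\neq1}(1-\alpha)$. There is $n$
such that, for all $p$ coprime to $n$, the restriction $w_p|_{K_0}$ lies in $C$
and
\begin{equation}
\label{eigenvalue}
\omega(w_p|_{K_0})=(-p)^{k_\omega}\;
\frac{\overline{\eta_\omega}}{\sigma_p^{-1}(\eta_\omega)}
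\qquad\text{for all }\omega .
\end{equation}
\end{proposition}
\begin{proof}
Let $e$ be a common multiple of the orders of $g$ and of the twist of $\A$. Take
$p$ coprime to $e$, and choose $q>0$ with $q\equiv1\pmod p$ and
$q\equiv0\pmod e$. Let $\psi$ and $\tau$ be as in Lemma~\ref{equivariance}.

Fix a simple $K_0$-module $X$ and put $V=K\otimes_{K_0}X$. This is a graded
projective $K$-module. Viewing $X$ as a $K$-module of degree zero, we get
$V_m\cong A_m\otimes X$ from (\ref{tensor identity}). For a graded
Yetter--Drinfeld module $Y$ the operator $E_Y$ preserves the degree of homogeneous
linear maps $Y\to V^{\otimes p}$. Let $T(Y)$ and $T_0(Y)$ be the graded traces of
$E_Y^q$ on $\Hom_K(Y,V^{\otimes p})$ and $\Hom_{K_0}(Y,V^{\otimes p})$, in which
degree $i$ is counted with weight $x^i$. They are Laurent polynomials in $x$.

{\em Step 1: reduction to $K_0$.} By (\ref{tensor identity}), restriction to
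$1\otimes Y$ is an isomorphism
$\Hom_K(A\otimes Y,V^{\otimes p})\cong\Hom_{K_0}(Y,V^{\otimes p})$. It commutes
with the rotations (\ref{rotation}), because the coaction on $1\in A$ is trivial.
The module $V^{\otimes p}$ is projective, hence injective. Therefore the exact
sequence $0\to A_+\otimes Y\to A\otimes Y\to Y\to0$ gives
$$
T(Y)+T(A_+\otimes Y)=T_0(Y).
$$
The highest power of $x$ in $T(A_+^{\otimes i})$ tends to $-\infty$ with $i$. By
iteration we obtain, in $\CC((x^{-1}))$,
\begin{equation}
\label{telescope}
T(\CC)=\sum_{i\geq0}(-1)^i\,T_0(A_+^{\otimes i}).
\end{equation}

{\em Step 2: computation of $T_0$.} The restriction of $E_Y\phi$ to $Y_j$ depends
only on the restrictions of $\phi$ to $Y_{j'}$ with $j'\leq j$. So $E_Y$ is block
triangular on $\bigoplus_j\Hom_{K_0}(Y_j,V^{\otimes p})$, and its diagonal blocks
are the rotations attached to the objects $Y_j$ of $\A$. Decompose the
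$K_0$-module $V$ by degree and by the eigenvalue of $g$, and decompose
$V^{\otimes p}$ accordingly. Since $q\equiv1\pmod p$, only the summands with $p$
equal factors contribute to the trace of the $q$-th power of the rotation. On
these summands $g$ can be replaced by $1$, as $g^q=1$. By
Lemma~\ref{equivariance}(i),
$$
T_0(Y)=\sum_{j,m}x^{pm-j}\dim\Hom_{K_0}(\psi Y_j,\,A_m\otimes X).
$$
This is the coefficient of the character $\chi_X$ in
$F\big(A^*(x^p)\cdot\psi(Y(x^{-1}))\big)$, where $A^*(x)=\sum_m[A_m^*]x^m$.

Now let $X$ vary, and write $T_X$ for $T(\CC)$. Since
$\sum_i(-1)^iA_+(x)^i=A(x)^{-1}$, formula (\ref{telescope}) becomes
\begin{equation}
\label{W}
W(x):=\sum_XT_X\,\chi_X=F\Big(A^*(x^p)\cdot\psi\big(A(x^{-1})^{-1}\big)\Big).
\end{equation}
Thus $W$ is a Laurent polynomial with coefficients in $C$. As a
$(K,K_0)$-bimodule, $K=\bigoplus_X(K\otimes_{K_0}X)\otimes X^*$. For $h\in K_0$,
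the trace on $(X^*)^{\otimes p}$ of the cyclic permutation composed with
$r_h\otimes\id$ is $\chi_X(h)$. Also $E^q=E$ on $K$-invariants. Hence
$W(1)=w_p|_{K_0}$.

{\em Step 3: the roots.} Write $P=P_\omega$. By (\ref{W}) and
Lemma~\ref{equivariance}(ii),
\begin{equation}
\label{ratio}
\omega(W(x))=\overline P(x^p)\big/(\tau P)(x^{-1}),
\end{equation}
where the bar and $\tau$ act on the coefficients, which lie in $\QQ(\zeta_e)$. The
left-hand side is a Laurent polynomial. So every zero of the denominator is a zero
of the numerator of at least the same multiplicity.

Take first $p>1$ with $p\equiv1\pmod e$, so that $\tau P=P$. We see that the
finite set of the $\alpha$'s is stable under
$\alpha\mapsto\overline\alpha^{\,-p}$, hence under $\alpha\mapsto\alpha^{p^2}$.
So it consists of roots of unity. Let $n$ be a common multiple of $e$ and of their
orders, for all $\omega$.

Now take any $p$ coprime to $n$, and let $\mu(\alpha)$ be the multiplicity of
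$\alpha$. The numerator of (\ref{ratio}) is $\prod(1-\alpha^{-1}x^p)$. Comparing
the orders of vanishing at $x=\tau(\alpha)$, we get
$\mu(\tau(\alpha)^p)\geq\mu(\alpha)$. So the multiset is invariant under
$\sigma_p\tau$, that is, $\tau P=\sigma_p^{-1}P$. Thus
$$
\omega(W(x))=\prod_\alpha\frac{1-\alpha^{-1}x^p}{1-\sigma_p^{-1}(\alpha)\,x^{-1}},
$$
and letting $x\to1$ we obtain (\ref{eigenvalue}).
\end{proof}

The first assertion of the proposition has a consequence of independent interest.
Factorizations of this kind are familiar from the known Nichols algebras over
finite groups, see \cite{GHV}.

\begin{corollary}
For every graded Hopf algebra $K$, the polynomial
$\sum_m(\dim K_m/\dim K_0)\,x^m$ is a product of cyclotomic polynomials. In
particular, this holds for the Hilbert series of every finite dimensional Nichols
algebra over a finite group.
\end{corollary}
\begin{proof}
The crossed product of $K$ with the finite cyclic group generated by $S^2$ is
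graded, has a pivotal element, and has the same polynomial. Take for $\omega$ the
evaluation at $1$.
\end{proof}

We now pass to degenerations.

\begin{proposition}
\label{graded type formula}
Let $H$ be of graded type with a pivotal element $g$. Then there is $n$ with the
following property. If $\omega$ is a character of a subalgebra of $H^*$ containing
all $w_p$, then there are an integer $k\geq0$ and a circular number
$\eta\in\QQ(\zeta_n)$ such that
$$
\omega(w_p)=(-p)^k\,\overline\eta\big/\sigma_p^{-1}(\eta)
\qquad\text{for all $p$ coprime to $n$}.
$$
\end{proposition}
\begin{proof}
Let $(H_i,g_i)$ be copies of $(H,g)$ on a fixed vector space such that $H_i$
converges to a graded Hopf algebra $K$. For a linear form $f$, the number $f(g_i)$
is an eigenvalue of the multiplication by $f$ in $H_i^*$. So the sequence $g_i$ is
bounded, and we may assume that it converges to a pivotal element of $K$. The
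space of invariants in the $p$-th tensor power of the regular module has dimension
$(\dim H)^{p-1}$ for all $H_i$ and for $K$. Hence these spaces converge, and the
rotation traces of $H_i$ converge to those of $K$.

Take $n$ from Proposition~\ref{graded formula}. For a character $\omega'$ of $C$,
denote the right-hand side of (\ref{eigenvalue}) by $\rho_{\omega'}(p)$. It
suffices to find $\omega'$ with $\omega(w_p)=\rho_{\omega'}(p)$ for all $p$ coprime
to $n$. If there is none, choose for each $\omega'$ a number $p(\omega')$ violating
this equality, and consider
$$
f=\prod_{\omega'}\big(w_{p(\omega')}-\rho_{\omega'}(p(\omega'))\big).
$$
Computed in $K^*$, this product restricts to zero on $K_0$, and so it is nilpotent.
Computed in $H_i^*$, it acts by left multiplication with a characteristic
polynomial independent of $i$. By continuity $f$ is nilpotent in $H^*$. This
contradicts $\omega(f)\neq0$.
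\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rotation traces and surgery}

In this section $H$ is an arbitrary factorizable ribbon Hopf algebra with pivotal
element $g=u\theta$, and $\lambda\in H^*$ is a non-zero right integral. Let
$L\subset S^3$ be a framed link, and let $\Gamma$ be a closed ribbon graph in its
complement colored by $\Rep(H)$. Evaluating the components of $L$ with $\lambda$,
one obtains a number $\la L,\Gamma\ra_H$, see \cite{He}, \cite{Ly}, \cite{DGP}. It
has the following properties.
\begin{enumerate}
\item[(a)] It is invariant under isotopy and under sliding an edge of $\Gamma$ over
a component of $L$.
\item[(b)] If a ball misses $L$, and the part of $\Gamma$ inside it represents a
morphism $f$, then $\la L,\Gamma\ra_H=\tr_q(ff')$. Here the morphism $f'$ depends
only on what lies outside the ball.
\item[(c)] Cutting open a component of $L$ produces a central element $z\in H$, and
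$\la L,\Gamma\ra_H=\lambda(z)$.
\item[(d)] An unknotted $0$-framed component of $L$ acts on the strands passing
through it as a non-zero two-sided integral $\Lambda\in H$.
\end{enumerate}
We normalize $\lambda$ so that $\lambda(\Lambda)=1$. If the linking matrix of $L$
is non-degenerate of signature zero, then $\la L,\emptyset\ra_H$ is the Hennings
invariant of the manifold obtained by surgery on $L$.

The characters $\chi_X$ of $H$-modules span a subalgebra of $H^*$. Let $M$ be an
indecomposable module. A loop colored by $X$ acts on a strand colored by $M$ as a
central element $c_X$. This operator has a single eigenvalue $\omega_M(\chi_X)$,
and $\omega_M$ is a character of the above subalgebra. The Hopf link colored by
$X$ and $M$ has the value $d_M\,\omega_M(\chi_X)$, where $d_M=\dim_q(M)$.

Let $L_p$ be the two-component link formed by the closure of the framed braid
$c_{X,X^{\otimes(p-1)}}(\theta_X\otimes\id)$ on $p$ strands and by its $0$-framed
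axis. Its linking matrix has determinant $-p^2$ and signature zero. Let $\Gamma_M$
be a meridian of the first component colored by $M$.

\begin{lemma}
\label{hennings}
The rotation trace $w_p$ is a linear combination of characters, and
$\la L_p,\Gamma_M\ra_H=d_M\,\omega_M(w_p)$.
\end{lemma}
\begin{proof}
By \cite{BBG} there is a family of linear forms $\mathsf t_P:\End_H(P)\to\CC$,
defined for projective modules $P$, which is cyclic, is compatible with right
partial traces, and satisfies $\mathsf t_H(r_h)=\lambda(gh)$. We claim that
$$
\Tr(f\,|\,P^H)=\mathsf t_P(\Lambda f),\qquad f\in\End_H(P).
$$
Both sides are cyclic, so it is enough to take $P=H$ and $f=r_h$. Then both are
equal to $\eps(h)$.

An invariant $v\in X\otimes Y$ satisfies $(1\otimes h)v=(S(h)\otimes1)v$. Since
$R^{(1)}S(R^{(2)})\theta=S(u)\theta=g^{-1}$, the braid
$c_{X,X^{\otimes(p-1)}}(\theta_X\otimes\id)$ acts on invariants as $E$. Let $z_p$
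be the central element obtained by cutting open the first component of $L_p$. By
(d), it acts on any $X$ as the partial trace of
$\Lambda\,c_{X,X^{\otimes(p-1)}}(\theta_X\otimes\id)$ over the last $p-1$ factors.
Taking $X=H$ and $P=H^{\otimes p}$, we obtain
$$
w_p(h)=\mathsf t_H(z_pr_h)=\lambda(gz_ph).
$$
In particular $w_p(hh')=w_p(h'h)$. On invariants,
$(E\circ(r_h\otimes\id))^p=r_h^{\otimes p}$, so $w_p$ vanishes on nilpotent
elements. It follows that $w_p=\sum_Xn_X\chi_X$, with the sum over simple modules.
Now (c) gives
$$
\la L_p,\Gamma_M\ra_H=\lambda(z_pc_M)=w_p(g^{-1}c_M)
=\sum_Xn_X\,\chi_X(g^{-1}c_M).
$$
Here $\chi_X(g^{-1}c_M)$ is the value of the Hopf link colored by $X$ and $M$, and
the lemma follows.
\end{proof}

Let $\T\subset\Rep(H)$ be a full ribbon subcategory, closed under direct sums and
summands, whose purification $\B$ is modular. Represent the simple objects of $\B$
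by indecomposable modules, and let $\Omega=\sum_Xd_XX$ be the Kirby color of $\B$.
Write $\la\,\cdot\,\ra_\B$ for the evaluation of ribbon graphs in $\B$, and
$L^\Omega$ for the link $L$ colored by $\Omega$. The next lemma expresses the
well-known fact that skein modules of closed $3$-manifolds over a modular category
are one-dimensional. The proof uses the usual calculus of $\Omega$, as in
\cite{Ro}.

\begin{lemma}
\label{proportional}
For every framed link $L$ there is a number $\kappa_L$ such that
$\la L,\Gamma\ra_H=\kappa_L\,\la L^\Omega\cup\Gamma\ra_\B$ for all ribbon graphs
$\Gamma$ colored by $\T$.
\end{lemma}
\begin{proof}
Since $\T$ is full, the morphism $f'$ in (b) belongs to $\T$. So
$\la L,\,\cdot\,\ra_H$ respects every relation of $\B$ applied in a ball disjoint
from $L$. Two standard consequences of such relations are therefore available. An
edge colored by $\T$ may be slid over a component colored by $\Omega$. A
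$0$-framed meridian colored by $\Omega$ annihilates a strand whose color is simple
and non-trivial, and equals $\dim\B$ on the trivial strand.

For each component $L^i$ of $L$, add a $0$-framed meridian $m_i$ of $L^i$ and a
$0$-framed meridian $m_i'$ of $m_i$, both colored by $\Omega$. This multiplies the
value by $(\dim\B)^l$, where $l$ is the number of components. Using (a), slide
$m_i'$ over $L^i$. It turns into a parallel copy of $L^i$ which does not pass
through $m_i$. These copies form, together with $\Gamma$, a graph isotopic to
$L^\Omega\cup\Gamma$. By sliding its edges over the circles $m_i$, we can change
any of its crossings with $L$, and so we can move it into a separate ball. Hence
$$
(\dim\B)^l\,\la L,\Gamma\ra_H
=\Big\la L,\,\bigcup_im_i\Big\ra_H\;\la L^\Omega\cup\Gamma\ra_\B .\qedhere
$$
\end{proof}

\begin{proposition}
\label{surgery formula}
Let $M$ be a simple object of $\B$, and let $p$ be coprime to the number $n$ in
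(\ref{galois}). Then
$$
\omega_M(w_p)=\frac{\sigma_p^{-1}(d_M^2)}{d_M^2}\;\omega_\CC(w_p),
$$
where $\CC$ is the trivial module.
\end{proposition}
\begin{proof}
In $\B$, the axis colored by $\Omega$ acts on $X^{\otimes p}$ as $\dim\B$ times
the projection onto the trivial isotypic component. By Lemma~\ref{bantay},
\begin{equation}
\label{RT value}
\la L_p^\Omega\cup\Gamma_M\ra_\B=\dim\B\,\sum_X\nu_p(X)S_{XM}
=\frac{(\dim\B)^2}{d_M}\;\sigma_p^{-1}\Big(\frac{d_M^2}{\dim\B}\Big).
\end{equation}
By Lemmas~\ref{hennings} and \ref{proportional}, the number $d_M\,\omega_M(w_p)$ is
$\kappa_{L_p}$ times (\ref{RT value}). It remains to compare this with the case
$M=\CC$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dimension formula}

\begin{theorem}
\label{dimension formula}
Let $\B$ be a modular category which comes from a Hopf algebra of graded type. Then
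$d_M^2$ is circular for every simple object $M$ of $\B$.
\end{theorem}
\begin{proof}
By Proposition~\ref{ambient}, we are in the setting of the previous section with
$H$ of graded type. Choose $n$ suitable for both
Propositions~\ref{graded type formula} and \ref{surgery formula}, and apply the
first of them to $\omega_M$ and $\omega_\CC$. In particular
$\omega_\CC(w_p)\neq0$. We obtain an integer $k$ and a circular number
$\xi\in\QQ(\zeta_n)$ such that
$$
\frac{\sigma_p^{-1}(d_M^2)}{d_M^2}=(-p)^k\,\frac{\overline\xi}{\sigma_p^{-1}(\xi)}
$$
for all $p$ coprime to $n$. Taking $p=n+1$, we find that $k=0$ and
$\overline\xi=\xi$. The equality now says that $d_M^2\xi$ is fixed by the Galois
group of $\QQ(\zeta_n)$. So $d_M^2\xi$ is a non-zero rational number.
\end{proof}

\begin{example}
Let $H=u_q(sl_2)$ with $q$ of odd order $\ell$, and let $M$ be the simple module of
dimension $j<\ell$. The associated graded Hopf algebra is generated by the
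group-like elements and two skew-primitive elements, each of nilpotency order
$\ell$. The polynomial corresponding to $M$ is
$$
\frac{(1-x^\ell)^2}{(1-q^{2j}x)(1-q^{-2j}x)},\qquad\text{so that}\qquad
k=2,\quad\eta=\frac{\ell^2}{|1-q^{2j}|^2}.
$$
This agrees with $d_M^2=|1-q^{2j}|^2/|1-q^2|^2$.
\end{example}

Let $\Sigma_p$ be the rational homology sphere obtained by surgery on $L_p$. We
normalize all invariants of $3$-manifolds to be equal to $1$ on $S^3$.

\begin{corollary}
\label{manifolds}
Let $H$ be a factorizable ribbon Hopf algebra of graded type, and let $\B$ be any
modular category. There is $n$ such that, for all $p$ coprime to $n$, the Hennings
invariant of $\Sigma_p$ defined by $H$ is circular, and the Reshetikhin--Turaev
invariant of $\Sigma_p$ defined by $\B$ equals $\dim\B/\sigma_p^{-1}(\dim\B)$.
\end{corollary}
\begin{proof}
The first invariant is $\omega_\CC(w_p)$ by Lemma~\ref{hennings}, and
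Proposition~\ref{graded type formula} applies. The second is
$\la L_p^\Omega\ra_\B/\dim\B$, and formula (\ref{RT value}) holds in any modular
category.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Haagerup--Izumi quantum groupoids}

Let $N\geq3$ be odd. A {\em Haagerup--Izumi category} for $\ZZ/N$ is a fusion
category with simple objects $\alpha^i$ and $\alpha^i\rho$, $i\in\ZZ/N$, and with
fusion rules
$$
\alpha^N=1,\qquad\alpha\rho=\rho\alpha^{-1},\qquad
\rho^2=1\oplus\bigoplus_i\alpha^i\rho .
$$
By (\cite{GSY}, Theorem A), see also \cite{Hu}, for every such $N$ there is a
spherical category $\C_N$ with these rules and with
$$
\dim\rho=d=\frac{N+\sqrt{N^2+4}}2 .
$$
Like any fusion category, it is the representation category of a semisimple
quantum groupoid. Its center $Z(\C_N)$ is the representation category of the
double of this quantum groupoid. It is modular, of dimension $N^2(1+d^2)^2$.

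For $N\leq43$ it is verified in \cite{GSY} that the categories in question are
unitary and are even parts of subfactors of index $1+d$. In this case the quantum
groupoid can be taken to be the $C^*$-quantum groupoid of the subfactor \cite{NV},
and $Z(\C_N)$ is the unitary modular category of \cite{NTV}.

\begin{theorem}
\label{HI}
Let $N=15$, or let $N=a^3$ with $a\geq3$ odd.
\begin{enumerate}
\item[(i)] The category $Z(\C_N)$ does not come from a Hopf algebra of graded type.
Neither does any modular category containing it.
\item[(ii)] Let $H$ be a factorizable ribbon Hopf algebra of graded type. For
infinitely many rational homology spheres, the Hennings invariant defined by $H$
is not a rational multiple of the Reshetikhin--Turaev invariant defined by
$Z(\C_N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $d^4$ is not circular. The field $\QQ(d)$ has odd discriminant,
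since $N^2+4\equiv5\pmod8$. Its class number is divisible by $3$. Indeed,
$\QQ(\sqrt{229})$ has class number $3$. By \cite{Ic}, the class number of
$\QQ(\sqrt{a^{2m}+4})$ is divisible by $m$ for all $m\geq2$ and all odd $a\geq3$,
and we take $m=3$.

The number $d>1$ is a unit of norm $-1$, so it is a power $\epsilon^j$ of the
fundamental unit. Suppose that $d$ is the cube of a unit of $\QQ(d)$. This unit has
norm $-1$ and trace $b\geq1$, and $N=b^3+3b$. But $b^3+3b$ is never $15$, and it
lies strictly between $b^3$ and $(b+1)^3$. So $3$ does not divide $4j$. By
Lemma~\ref{class number} of the Appendix, $d^4=\epsilon^{4j}$ is not circular.

If an automorphism $\sigma$ is non-trivial on $\QQ(d)$, then $\sigma(d)=-d^{-1}$
and
$$
\dim Z(\C_N)\big/\sigma(\dim Z(\C_N))=d^4 .
$$
By (\ref{conjugate of unit}), the category $Z(\C_N)$ has a simple object $M$ with
$d_M^2=d^4$. So (i) follows from Theorem~\ref{dimension formula}. For (ii), apply
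Corollary~\ref{manifolds} to those $p$ for which $\sigma_p$ is non-trivial on
$\QQ(d)$.
\end{proof}

\begin{remark}
Only the dimension of $Z(\C_N)$ was used. The same conclusions hold for any
modular category $\B$ such that $\dim\B/\sigma(\dim\B)$ is not circular for some
$\sigma$. The assumption of graded type enters only through
Proposition~\ref{graded type formula}. Thus the theorem would extend to all finite
dimensional Hopf algebras if that proposition did.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

Here we prove the arithmetic statement used above. It is a variant of the classical
relation between circular units and class numbers, see (\cite{W}, Chapters 4
and 8). The {\em cyclotomic units} of $\QQ(\zeta_m)$ are the units in the group
generated by $\pm\zeta_m$ and by the non-zero numbers $1-\zeta_m^a$. By a theorem
of Gold and Kim \cite{GK}, if $n$ divides $m$, then a cyclotomic unit of
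$\QQ(\zeta_m)$ lying in $\QQ(\zeta_n)$ is a cyclotomic unit of $\QQ(\zeta_n)$.

\begin{lemma}
\label{class number}
Consider a real quadratic field with odd discriminant $n$, fundamental unit
$\epsilon>1$ and class number $h$. If $\epsilon^j$ is circular, then every odd
prime $\ell$ dividing $h$ divides $j$.
\end{lemma}
\begin{proof}
Put $\zeta=\zeta_n$. By the theorem just quoted, $\epsilon^j$ is a root of unity
times $\prod_{0<a<n}(1-\zeta^a)^{e_a}$ with integers $e_a$. Write
$G=(\ZZ/n)^\times$ as $G_\ell\times G'$, where $G_\ell$ is the Sylow
$\ell$-subgroup. Let $\chi$ be the quadratic character of the field, so that
$\log|\sigma_b(\epsilon)|=\chi(b)\log\epsilon$. Let $\varphi$ be a character of $G$
trivial on $G'$. Since $n$ is square-free and $\varphi$ has odd order, the
character $\chi\varphi$ is even and primitive. Put
$$
\mathcal L(\varphi)=\sum_{b\in G}(\chi\varphi)(b)\log|1-\zeta^b| .
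$$
This number is non-zero, because Dirichlet $L$-functions do not vanish at $1$. The
class number formula says that $\mathcal L(1)=-2h\log\epsilon$.

Apply $\sum_b(\chi\varphi)(b)\log|\sigma_b(\,\cdot\,)|$ to $\epsilon^j$. The factors
with $a\notin G$ contribute zero, by primitivity. Hence
$$
j\log\epsilon\;\sum_{b\in G}\varphi(b)
=\mathcal L(\varphi)\sum_{y\in G_\ell}\overline{\varphi(y)}\,f(y),
\qquad f(y)=\sum_{z\in G'}\chi(z)\,e_{yz}\in\ZZ .
$$
The left-hand side vanishes for all $\varphi\neq1$, so $f$ is constant. For
$\varphi=1$ we now get $j\,|G'|=-2hf(1)$. Since $|G'|$ is coprime to $\ell$, the
lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
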